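\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\ee}{\mathbf e}

\title{All splittings of finite Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine every length-additive factorization of a finite Weyl group into two arbitrary subsets. In an irreducible group, each such \textit{splitting} comes from a separable element, apart from exactly four splittings in type $F_4$. Splittings of reducible groups are products. This removes the interval hypothesis from a recent theorem of Gaetz and Gao and settles a question they raised for types $B$ and $D$. We also show that their hull metric conjecture fails in type $\widetilde A_3$.
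\end{abstract}

\maketitle

\section{Introduction}

A \emph{splitting} of a finite Weyl group $W$ is a pair $(X,Y)$ of subsets such that each $w\in W$ can be written uniquely as $w=ab$ with $a\in X$ and $b\in Y$, and such that always $\ell(ab)=\ell(a)+\ell(b)$. Bj\"orner and Wachs \cite{BW} asked which splittings of the symmetric group have the form $(W/U,U)$, where $W/U$ is the set of $a\in W$ with $\ell(au)=\ell(a)+\ell(u)$ for all $u\in U$.

Gaetz and Gao introduced \textit{separable elements} in \cite{GG1}. In \cite{GG2} they showed that $(W/U,U)$ is a splitting when $U=[e,u]_R$ with $u$ separable, and that type $A$ has no other splittings. Outside type $A$, the converse has been known under the hypothesis that $U$ is a principal weak order ideal. It is due to Liu and Yu \cite{LY} in type $B$, and to Gaetz and Gao \cite[Thm.~1.4]{GG3} for all finite Weyl groups. The hypothesis cannot simply be dropped: a remark in \cite[\S4]{GG2} reports a splitting of $F_4$ that violates it, and suggests that types $B$ and $D$ may have none. The footnote to the introduction of \cite{GG3} notes that such splittings remain outside its theorem.

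We give the classification with no hypothesis on $X$ or $Y$.

\begin{thm}\label{thm:main}
Let $(X,Y)$ be a splitting of an irreducible finite Weyl group $W$. Then exactly one of the following holds.
\begin{enumerate}
\item $Y=[e,u]_R$ for a separable element $u$, and $X=W/Y$.
\item $W$ has type $F_4$, and $(X,Y)$ is one of the four exceptional splittings of Section~\ref{sec:exc}.
\end{enumerate}
\end{thm}

\noindent In an exceptional splitting, one factor is a weak order interval with $24$ elements. The other has $48$ elements and is not an interval. Reducible groups contribute nothing new.

\begin{thm}\label{thm:product}
Every splitting of a finite Weyl group is a product of splittings of its irreducible factors.
\end{thm}

Together these theorems contain \cite[Thm.~1.4]{GG3}, and they answer the Bj\"orner--Wachs question for arbitrary subsets of every finite Weyl group.

\begin{cor}\label{cor:BW}
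If $W$ has no factor of type $F_4$ and $U\subseteq W$, then $W/U\times U\to W$ is a bijection if and only if $U=[e,u]_R$ with $u$ separable. In type $F_4$ there are exactly two further such sets $U$.
\end{cor}

For intervals, the method of \cite{GG3} is to find a nonidentity element lying in both factors. This does not suffice for arbitrary subsets, since that element may be omitted from one of them. We instead study the first parabolic coset in which $Y$ leaves a parabolic subgroup. The idea of examining the first element outside an initial block is borrowed from de Bruijn's work on number systems \cite{dB}. The red and blue coloring of roots, and the comparison of pivots obtained by deleting leaves, come from \cite[\S5]{GG3}. The proof uses none of the earlier classifications and no computer calculation. Separable elements have also been studied recently, for other purposes, in \cite{AG,GO}.

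Finally, the surjection theorem of \cite{GG3} gives a special case of the hull metric conjecture \cite[Conj.~1.2]{hull}. That conjecture holds in types $A$ and $B$ and for right-angled groups \cite{hull}, and for irreducible affine groups of rank three \cite{Liu}. A short independent argument shows that it is false in general.

\begin{prop}\label{prop:hull}
The Cayley graph of the Coxeter group of type $\widetilde A_3$ has vertices $u,v,w$ with $|\Conv(u,v)|\cdot|\Conv(v,w)|<|\Conv(u,w)|$.
\end{prop}

\subsection*{Outline}
Section~\ref{sec:prelim} attaches a coloring of the positive roots to a splitting. Section~\ref{sec:lemmas} proves the two lemmas on which the classification rests. Section~\ref{sec:exc} constructs the exceptional splittings, and Section~\ref{sec:nonsep} shows that there are no others. Section~\ref{sec:hull} proves Proposition~\ref{prop:hull}.

\section{Preliminaries}\label{sec:prelim}

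\subsection{Weyl groups and inversion sets}
Standard facts and root tables can be found in \cite{BB,Bou}; exceptional diagrams are numbered as in \cite{Bou}. Let $\Phi$ be the root system of $W$, with simple roots $\alpha_s$ for $s\in S$. We identify $S$ with the vertex set of the Dynkin diagram. Write $[\alpha_s]\beta$ for the coefficient of $\alpha_s$ in a positive root $\beta$, and $\hgt\beta$ for the sum of the coefficients. We say that $\beta$ \emph{contains} $s$ if $[\alpha_s]\beta>0$.

A \emph{tube} is a nonempty connected subset of $S$. The support of a root is a tube, and for each tube $H$ the vector $\gamma(H)=\sum_{s\in H}\alpha_s$ is a root. The path from $s$ to $t$ is written $[s,t]$, with a round bracket when an endpoint is omitted.

Put $I_R(w)=\{\beta>0\mid w\beta<0\}$ and $I_L(w)=I_R(w^{-1})$. Containment of the sets $I_R$ gives the left weak order, and containment of the sets $I_L$ gives the right weak order. A product $ab$ is length-additive, or \emph{reduced}, if and only if $I_R(a)\cap I_L(b)=\emptyset$. In that case $I_L(ab)=I_L(a)\sqcup aI_L(b)$. A subset of $\Phi^+$ is an inversion set if and only if both it and its complement are closed under those sums which are roots.

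For $K\subseteq S$ we have the parabolic subgroup $W_K$, its root system $\Phi_K$, and the decompositions $w=w^Kw_K={}_Kw\,{}^Kw$ with $w^K\in W^K$ and ${}^Kw\in{}^KW$ minimal in their cosets. Here $I_R(w_K)=I_R(w)\cap\Phi_K$ and $I_L({}_Kw)=I_L(w)\cap\Phi_K$. \emph{Deodhar's lemma} states that if $g\in W^K$ and $s\in S$, then either $sg\in W^K$ or $g^{-1}\alpha_s$ is a simple root of $\Phi_K$.

For $A\subseteq W$ put $A(z)=\sum_{a\in A}z^{\ell(a)}$. Then $W(z)=\prod_i(1-z^{d_i})/(1-z)$, where the $d_i$ are the degrees of $W$.

Suppose $\Phi$ is simply laced and $K=S\setminus\{p\}$. The roots $\beta$ with $[\alpha_p]\beta=1$ are said to have \emph{level one}. They form the $W_K$-orbit of $\alpha_p$, which is minuscule. Thus each of them is $w_\beta\alpha_p$ for a unique $w_\beta\in W_K$ with $w_\beta p\in W^K$. The reduced words of $w_\beta$, read from right to left, are the labels of the saturated chains from $\alpha_p$ to $\beta$ in the root poset. In particular $\ell(w_\beta p)=\hgt\beta$.

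\subsection{Splittings, colorings and separable elements}
Let $(X,Y)$ be a splitting, and write $w_0=xy$ with $x\in X$ and $y\in Y$. Color the roots of $I_R(x)$ \emph{red} and those of $I_L(y)$ \emph{blue}. This partitions $\Phi^+$. The two classes are separated by a hyperplane, so a positive combination of roots of one color, if it is a root, has that color. We call this \emph{convexity}. The following facts will be used without comment.

\begin{itemize}
\item The products $ay$ and $xb$ are reduced for $a\in X$ and $b\in Y$. So $I_R(a)$ is red and $I_L(b)$ is blue; that is, $X\subseteq[e,x]_L=W/Y$ and $Y\subseteq[e,y]_R$.
\item The \emph{inverse} $(Y^{-1},X^{-1})$ is a splitting, with the colors exchanged.
\item For $K\subseteq S$, the sets $X_K=X\cap W_K$ and $Y_K=Y\cap W_K$ form a splitting of $W_K$, whose coloring is the restricted one.
\item We have $X\cap Y=\{e\}$. An element lies in $X\cup Y$ if and only if it is not a product $ab$ with $a\in X\setminus\{e\}$ and $b\in Y\setminus\{e\}$. By induction on length, each of $X,Y$ determines the other.
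\end{itemize}

A vertex $s$ of a tube $J$ is a \emph{pivot} of $J$ if all roots of $\Phi_J^+$ containing $s$ have the same color. Then $s$ is a pivot of every smaller tube containing it. If $J$ has a pivot, all roots with support $J$ have one color, which we call the color of $J$. In particular each vertex has a color.

Call the splitting \emph{separable} if every tube has a pivot. This says exactly that $x$ is a separable element in the sense of \cite{GG1}; see \cite[Prop.~5.2]{GG1}. Equivalently, $y$ is separable \cite[Cor.~2]{GG2}. By \cite[Thm.~3]{GG2}, for separable $y$ the pair $([e,x]_L,[e,y]_R)$ is a splitting. Consequently, \textit{in a separable splitting, $X$ consists of all $a$ with $I_R(a)$ red, and $Y$ consists of all $b$ with $I_L(b)$ blue}.

\section{Leaving a parabolic subgroup}\label{sec:lemmas}

Fix a splitting $(X,Y)$ and a subset $K\subsetneq S$. Our main lemma transports blue roots from $\Phi_K$ to a minimal coset met by $Y$.

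\begin{lem}\label{lem:coset}
Suppose that $(X_K,Y_K)$ is separable and that $q$ is a blue pivot of a component of $K$. Let $g\in W^K\setminus\{e\}$ be such that $Y$ meets $gW_K$, but meets no coset $g'W_K$ with $e\neq g'<_Lg$. Put $I=\{s\in S\mid sgW_K=gW_K\}$. If $\delta\in\Phi_K^+$ contains $q$, then $g\delta$ is blue or lies in $\Phi_I$.

The second alternative is impossible if $g\delta$ has full support, or if $\hgt g\delta\neq\hgt\delta$.
\end{lem}

\begin{proof}
The coset $gW_K$ is the disjoint union of the \emph{blocks} $gaY_K$ for $a\in X_K$. Every $a\in X$ has $a_K\in X_K$, since $I_R(a_K)$ is red. Hence $XY_K\cap gW_K$ is the union of those blocks for which $ga\in X$. Its complement $\mathcal R$ in $gW_K$ is therefore also a union of blocks, and it contains $Y\cap gW_K$.

Write an element of $\mathcal R$ as $ab$ with $a\in X$ and $b\in Y\setminus W_K$. Multiply $b$ on the left by the letters of a reduced word for $a$, one at a time. By Deodhar's lemma, each step either preserves the coset or raises its minimal representative in left weak order. Thus $e\neq b^K\le_Lg$, and the hypothesis gives $b^K=g$. So every step preserves the coset, and $a\in W_I$. This proves
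\[
\mathcal R\subseteq W_I\cdot(Y\cap gW_K).
\]
The statistic $|I_L(w)\setminus\Phi_I|$ is constant on each coset $W_Iw$. Its maximum over $\mathcal R$ is therefore attained at some $b=gr\in Y$, with $r\in W_K$.

Let $K'=K\setminus\{q\}$. For $r\in W_K$ put $\hat r={}_{K'}r\cdot w_0(K')w_0(K)$, so that
\[
I_L(\hat r)=I_L(r)\cup(\Phi_K^+\setminus\Phi_{K'}).
\]
All roots in $\Phi_K^+\setminus\Phi_{K'}$ are blue. Hence $X_K\subseteq W_{K'}$, and $Y_K$ is closed under $r\mapsto\hat r$. This operation commutes with left multiplication by $W_{K'}$, so it preserves each set $aY_K$ with $a\in X_K$. Therefore $g\hat r\in\mathcal R$.

Now $I_L(g\hat r)$ contains both $I_L(b)$ and $g\delta$. By maximality, either $g\delta\in\Phi_I$ or $g\delta\in I_L(b)$, and in the latter case $g\delta$ is blue.

For the last assertion, $I\neq S$ because $g$ has a left descent. Also $g^{-1}$ sends the simple roots of $\Phi_I$ to simple roots, so it preserves heights on $\Phi_I$.
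\end{proof}

The second lemma bounds the length at which $Y$ leaves $W_K$. The polynomial $Y(z)$ divides $W(z)$, so it is a product of cyclotomic polynomials $\varphi_k$ with $k\geq2$ dividing a degree of $W$. In particular it is palindromic. The same holds for $X(z)$ and $Y_K(z)$.

\begin{lem}\label{lem:degree}
Let $W$ be irreducible with largest degree $h$, and suppose $Y\not\subseteq W_K$. Let $d$ be the least length in $Y\setminus W_K$, and let $N$ be the number of blue roots outside $\Phi_K$. Then:
\begin{enumerate}
\item in type $F_4$, $d\le 6$, and $N$ is even if $d\geq4$;
\item in type $E_6$, $d\le8$;
\item in type $E_7$, $d\le12$, and $d\le10$ unless $K$ has type $E_6$;
\item in type $E_8$, either $d\le15$, or $K$ has type $E_7$, $d=18$ and $N\le12$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Y(z)/Y_K(z)=\prod_k(1-z^k)^{\epsilon_k}$, where $\epsilon_k=0$ unless $k$ divides a degree of $W$. The power series expansion begins $1+mz^d$ with $m>0$. So $\epsilon_k=0$ for $k<d$, and $\epsilon_d<0$. Letting $z\to1$ gives $\sum\epsilon_k=0$, and comparing degrees gives $\sum k\epsilon_k=N$.

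For $k>h/2$, the multiplicity of $\varphi_k$ in the quotient is $\epsilon_k$. Hence either $d\le h/2$, or $\varphi_d$ divides $Y_K(z)$ and so $d$ divides a degree of $W_K$. The bounds on $d$ now follow from the tables of degrees.

In type $F_4$ with $d\geq4$, only $k\in\{4,6,8,12\}$ can occur, so $N$ is even. In type $E_8$ with $d=18$, we have $\epsilon_{18}=-1$ and $\epsilon_k\geq0$ for $k>18$. So $N=k-18$ for some $k\le30$.
\end{proof}

\section{The exceptional splittings}\label{sec:exc}

Let $W$ have type $F_4$. We abbreviate a root by its four coefficients. The simple reflections act on coefficients by
\[
s_1\colon c_1\mapsto c_2-c_1,\quad s_2\colon c_2\mapsto c_1+c_3-c_2,\quad s_3\colon c_3\mapsto 2c_2+c_4-c_3,\quad s_4\colon c_4\mapsto c_3-c_4 .
\]
The \emph{flip} $s_i\mapsto s_{5-i}$ is an automorphism of $(W,S)$. It acts on splittings, and on positive roots through their reflections. It exchanges the ten roots of full support in pairs:
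\[
1111\leftrightarrow1122,\quad1121\leftrightarrow1222,\quad1221\leftrightarrow1242,\quad1231\leftrightarrow1342,\quad1232\leftrightarrow2342.
\]

Put $c=s_4s_3s_2s_1$ and $v=s_4s_3s_2s_4s_3s_4$. Then $c$ sends $\alpha_1,\alpha_2,\alpha_3,\alpha_4$ to $-1122$, $1000$, $0111$, $0010$. The roots $\delta_j=c^j\alpha_4$ begin with
\[
\delta_0=0001,\quad\delta_1=0010,\quad\delta_2=0111,\quad\delta_3=1121,\quad\delta_4=0110 .
\]
Hence $\delta_{j+4}=\delta_{j+2}-\delta_j$ for all $j\in\mathbb Z$. For $a\in W$, let $m(a)$ be the least $j\geq0$ with $a\delta_j<0$. Define
\[
X_*=\{a\in W\mid m(a)\in\{4,6\}\},\qquad Y_*=[e,cv]_R .
\]

\begin{prop}\label{prop:exc}
The pair $(X_*,Y_*)$ is a splitting with $|Y_*|=24$, and $X_*$ is not an interval in left weak order.
\end{prop}

\begin{proof}
From the reduced words we find
\begin{align*}
I_L(v)&=\{0001,0010,0111,0011,0121,0122\},\\
I_L(cv)&=I_L(v)\sqcup\{1121,1122,1232,1242\}.
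\end{align*}
The first set contains $\delta_0,\delta_1,\delta_2$ and lies in their cone. The second contains $\delta_0,\dots,\delta_3$ and lies in their cone. So $av$ is reduced if and only if $m(a)\geq3$, and $a\cdot cv$ is reduced if and only if $m(a)\geq4$.

The element $v$ is separable, with successive pivots $s_1,s_4,s_2$. So $Q=\{a\mid m(a)\geq3\}$ and $V=[e,v]_R$ form a splitting. Here $V=\{e,s_3\}\cdot{}^{\{s_2,s_3\}}W_{\{s_2,s_3,s_4\}}$, so $V(z)=(1+z)(1+z+\dots+z^5)$.

Next we show that $Y_*=V\sqcup cV$. The elements of $Y_*$ avoiding $s_1$ form $V$. Any other $b\in Y_*$ has a long left inversion containing $s_1$, obtained from the first occurrence of $s_1$ in a reduced word. This inversion is $1122$ or $1242$. We have
\[
1242=1122+0120,\qquad 1122=1120+2\cdot0001=1100+2\cdot0011=1000+0122,
\]
and none of $0120,1120,1100,1000$ lies in $I_L(cv)$. So $I_L(b)$ contains $\{0001,0011,0122,1122\}=I_L(c)$. Thus $b\in[c,cv]_R=cV$.

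Now fix $a\in W$. By the recurrence, the $\delta_j$ with $j$ even run around a hexagon. So the signs of the corresponding $a\delta_j$ alternate in groups of three, and the same holds for $j$ odd. A maximal run of at least two consecutive indices with $a\delta_j>0$ is therefore the set of integers in $(i,i+8)\cap(i',i'+8)$, with $i$ even and $i'$ odd. It has $7-|i-i'|$ terms, an even number at most $6$.

Consequently $m(a)\le6$, and if $m(a)\in\{3,5\}$ then $a\delta_{-1}>0$, so that $m(ac^{-1})=m(a)+1$. This gives $Q=X_*\sqcup X_*c$. Hence multiplication $X_*\times(V\sqcup cV)\to W$ is a bijection. It is length-additive because $m\geq4$ on $X_*$.

Finally, $m(c)=5$. So $c$ lies between $e$ and the longest element of $X_*$ in left weak order, but $c\notin X_*$.
\end{proof}

The \emph{exceptional splittings} are $(X_*,Y_*)$, its flip, and the inverses of these two. They are distinct, since the flip changes the color of $s_1$ and inversion exchanges the sizes of the factors. None of them is separable.

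\section{The non-separable cases}\label{sec:nonsep}

Until Section~\ref{sub:finish} we assume that \textit{$W$ is irreducible, every proper tube has a pivot, and $S$ has none}. We will show that the splitting is exceptional. Types $B$ and $C$ have the same Coxeter system, and corresponding roots have the same support, so we omit type $C$.

We first dispose of $G_2$. Its simple reflections $s,t$ have different colors, and each color has at least two roots. After inverting if necessary, $t$ is blue and $\ell(y)\in\{2,3\}$. Since $t\in Y$ and $Y(z)$ is palindromic, $Y$ is the whole chain $[e,y]_R$. As $1+z^2$ does not divide $W(z)$, we get $Y=\{e,t,ts\}$. Then neither $tst$ nor $ts$ lies in $X$, so $tst$ has no factorization. We exclude $G_2$ from now on.

Call $p\in S$ a \emph{near pivot} if all proper tubes containing $p$ have the same color.

\subsection{Existence of a near pivot}

\begin{lem}\label{lem:near}
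There is a near pivot.
\end{lem}

\begin{proof}
Suppose not. Let $l$ be a leaf and let $q$ be a pivot of $S\setminus\{l\}$. Some proper tube containing $q$ has the opposite color to $q$. If $s$ is its pivot, then $[q,s]$ also has the opposite color, so it contains $l$. Thus $s=l$. Hence $l$ and $q$ have opposite colors, and $[l,q]$ is a proper tube with the color of $l$.

We can choose $l$ so that $q$ is not a leaf. Otherwise $l\mapsto q$ would be a color-reversing self-map of a set of at most three leaves. It would exchange two of them, and the path between these would have both colors. If the diagram is a path, then either leaf will do, since $[l,q]$ is proper. In type $B$ we take the leaf far from the double bond, and in type $F_4$ we take $s_1$. We may assume that $l$ is red and $q$ is blue.

As $l$ is not a near pivot, there is a proper blue path $[l,t]$. Choose a shortest one; then $t$ is its pivot. Likewise there is a proper red path $[t,r]$ with $r$ red. We have $r\notin[l,t]$, because $t$ is a pivot of $[l,t]$. So $[t,r]$ avoids $l$, and since it is red it also avoids $q$.

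The tube $T=[l,t]\cup[t,r]\cup[l,q]$ has no pivot. A blue pivot could not lie on $[t,r]$ or $[l,q]$, so it would give a shorter blue path from $l$. A red pivot could not lie on $[l,t]$, so it would be a pivot of the blue tube $T\setminus\{l\}$. Therefore $T=S$. Since $q$ is not a leaf, all leaves lie in $[l,t]\cup[t,r]$, so this tube is already $S$. Let $o$ be the vertex of $[l,t]$ nearest to $r$. Then
\[
S=[l,o)\sqcup[t,r],\qquad q\in(l,o),
\]
and both parts are red.

Let $l=t_0,t_1,\dots,t_k=t$ be the vertices of $[l,t]$. Put $w=t_k\cdots t_1$, $g=wl$ and $K=S\setminus\{l\}$. Every left inversion of $g$ is supported in $[l,t]$ and contains $t$, so $g\in Y$. Each proper suffix $t_j\cdots t_0$ has a red left inversion with support $[l,t_j]$. So Lemma~\ref{lem:coset} applies to $g$.

Suppose $W$ is not of type $F_4$. Then $[l,t]$ is simply laced. Let $\rho=\gamma((o,r])$ and $a=-\langle\rho,\alpha_o^\vee\rangle>0$. The root $\delta=w^{-1}\rho$ has support $(l,r]$, so it lies in $\Phi_K^+$ and contains $q$. Since $wlw^{-1}$ is the reflection in $\gamma([l,t])$,
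\[
g\delta=\rho+a\gamma([l,t])=\bigl(\rho+a\gamma([o,t])\bigr)+a\gamma([l,o)).
\]
The expression in parentheses is the reflection of $\rho$ in $\gamma([o,t])$, a root with support $[t,r]$. So $g\delta$ is a red root of full support, contradicting Lemma~\ref{lem:coset}.

In type $F_4$ we must have $(l,q,t,r)=(s_1,s_2,s_3,s_4)$. The red roots with proper support are then $1000,1100,0001,0011$, a set preserved by the flip. Lemma~\ref{lem:coset} shows that $g(0111)=1121$ is blue. Applied to the flipped splitting, it shows that $1222$ is blue. By convexity, so are
\begin{gather*}
1221=1110+0111,\qquad1231=1110+0121,\qquad1232=1121+0111,\\
1242=1120+0122,\qquad1342=1220+0122,\qquad2342=1120+1222,
\end{gather*}
while $1111=1100+0011$ and $1122=1111+0011$ are red. Thus $X(z)$ has degree $6$.

Elements of length at most $3$ lie in proper parabolic subgroups, so they belong to $X$ exactly when their right inversions are red. This gives $X(z)=1+2z+3z^2+2z^3+\cdots$. As $X(z)$ is palindromic, $|X|=14$. But $14$ does not divide $|W|=1152$.
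\end{proof}

\subsection{The first coset}\label{sub:first}

Fix a near pivot $p$. We may assume that it is red. Put $K=S\setminus\{p\}$. Then
\begin{equation}\label{eq:thin}
\text{every blue root containing $p$ has full support.}
\end{equation}
Such roots exist, since $p$ is not a pivot of $S$. So $Y\not\subseteq W_K$.

Let $g$ be a shortest element of $W^K\setminus\{e\}$ whose coset meets $Y$. Then $I_L(g)$ is blue, Lemma~\ref{lem:coset} applies to $g$, and $\ell(g)\le d$ in the notation of Lemma~\ref{lem:degree}. If $g'\in W^K$ is shorter than $g$, its factor from $Y$ is a suffix of $g'$ and so must be trivial. Hence $g'\in X$, and
\begin{equation}\label{eq:short}
I_R(g')\text{ is red whenever }g'\in W^K\text{ and }\ell(g')<\ell(g).
\end{equation}

Write $g=w\bar g$ with $w\in W_K$ and $\bar g\in{}^KW$. Every reduced word for $\bar g$ begins and ends with $p$. All roots in $I_L(\bar g)$ contain $p$, so by \eqref{eq:thin},
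\begin{equation}\label{eq:full}
w\gamma\text{ has full support for every }\gamma\in I_L(\bar g).
\end{equation}
In particular $\beta=w\alpha_p$ is a blue root of full support. So $w$ involves every letter of $K$. Since $I_L(w)$ is blue, \textit{the pivots of all components of $K$ are blue}.

\subsection{Simply-laced types}

\begin{lem}\label{lem:ADE}
The group $W$ is not of type $A$, $D$ or $E$.
\end{lem}

\begin{proof}
Suppose it is, and let $n$ be its rank. Call a component of $K$ a \emph{tail} if it is a path attached to $p$ at one end. At most one component is not a tail, and if $p$ is not a leaf then at least one component is. A level-one root has coefficients $0$ or $1$ on each tail.

\begin{claim}
We have $\bar g=p$.
\end{claim}

\begin{proof}
Otherwise $\bar g$ has a reduced prefix $pup$ with $e\neq u\in W_K$. A left descent $s$ of $u$ must be adjacent to $p$, and then $\alpha_p+\alpha_s\in I_L(\bar g)$. Such an $s$ cannot lie in a tail: by \eqref{eq:full}, both $w\alpha_p$ and $w(\alpha_p+\alpha_s)$ would have all coefficients $1$ on that tail, yet they differ by a root supported there. So $u\in W_{K_0}$, where $K_0$ is the component which is not a tail.

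The tube $J=K_0\cup\{p\}$ has type $D$ or $E$ and has $p$ as a leaf. Let $p'$ be its neighbor in $J$, and put $\eta=u\alpha_p$. The root $p\eta\in I_L(\bar g)$ contains $p$, so $[\alpha_{p'}]\eta\geq2$. If equality holds, then $\eta=p\eta$ lies in $I_L(\bar g)$ and is orthogonal to $\alpha_p$.

If $J$ has type $D_m$, equality does hold. By \eqref{eq:full}, the $K_0$-component of $w$ sends $\alpha_p$ and $\eta$ to orthogonal roots with support $J$. This is impossible, since in the usual coordinates all such roots have the form $\ee_m+\ee_j$.

So $J$ has type $E_m$ with $m\le n$, and $p$ is $s_1$, $s_2$ or $s_m$. In these three cases $[\alpha_{p'}]\eta\geq2$ forces $\hgt\eta\geq7$, $\hgt\eta\geq5$ and $\hgt\eta\geq2m-5$, respectively. Also $\ell(u)\geq\hgt\eta-1$, so
\[
d\geq\ell(g)\geq\ell(w)+\hgt\eta+1\geq n+\hgt\eta.
\]
This contradicts Lemma~\ref{lem:degree} except in two situations, both with $n=8$.

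In the first, $p\in\{s_1,s_6\}$ and $\ell(w)=7$. Each letter of $w$ then occurs once and raises the height of $\alpha_p$. So $w=w'p'$ with $w'$ avoiding $p'$. But then $w(\alpha_p+\alpha_{p'})=w'\alpha_p$ avoids $p'$, contradicting \eqref{eq:full}.

In the second, $p=s_2$ and $\hgt\eta\le7$, so $[\alpha_4]\eta=2$ and $\eta\in I_L(\bar g)$. Identify $W_K$ with the symmetric group $S_8$, and the level-one roots with the $3$-subsets of $\{1,\dots,8\}$, where $\alpha_2=\{1,2,3\}$ and $s_1=(1\,2)$. A subset has full support exactly when it contains $8$ and not $1$. Since $\bar g\in{}^KW$, the set $I_L(\bar g)$ contains every level-one root below $\eta$. These include the six subsets $\{1,i,j\}$ with $2\le i<j\le5$. By \eqref{eq:full}, $w(1)=8$ and $w^{-1}(1)\geq6$. So $\ell(w)\geq7+4$, and $d\geq17$. This again contradicts Lemma~\ref{lem:degree}.
\end{proof}

Thus $g=w_\beta p$ and $\ell(g)=\hgt\beta$. Choose a leaf $l\neq p$ such that $(p,l]$ contains a pivot of a component of $K$. If $p$ is not a leaf, take $(p,l]$ to be a tail. Lemma~\ref{lem:coset} then applies to $\delta=\gamma((p,l])$.

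\begin{claim}
We have $[\alpha_l]\beta\geq2$.
\end{claim}

\begin{proof}
Put $w_1=w_{\gamma([p,l])}$, the product of the vertices of $(p,l]$ in order from $l$ towards $p$. Then $w_\beta=w_2w_1$ is reduced for some $w_2\in W_K$, and
\begin{equation}\label{eq:path}
w_1p\,\delta=\gamma([p,l)).
\end{equation}
Suppose $[\alpha_l]\beta=1$. Then $w_2$ avoids $l$, so $g\delta$ contains $p$ and avoids $l$. It is therefore red, and so its support $H$ lies in $I$.

The elements of $I$ fix $g\omega_p=\omega_p-\beta$, where $\omega_p$ is the fundamental weight. Hence $\langle\beta,\alpha_p^\vee\rangle=1$, and $\langle\beta,\alpha_s^\vee\rangle=0$ for $s\in H\setminus\{p\}$. Since $\beta$ has level one and full support, the first equation says that $p$ is a leaf whose neighbor has coefficient $1$. Inductively, the others say that each further vertex of $H$ has exactly two neighbors, both with coefficient $1$. So $H$ is an unbranched path starting at $p$, and $|H|=\hgt g\delta=\hgt\delta=|[p,l)|$.

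It follows that $H=[p,l)$ and that $S=[p,l]$ has type $A$. Then $\beta=\gamma(S)$ is blue while each $\gamma([p,s))$ is red. By convexity each $\gamma([s,l])$ is blue. So $l$ is a pivot of $S$, a contradiction.
\end{proof}

The claim shows that $(p,l]$ is not a tail, so $p$ is a leaf. It also shows that $W$ has type $E$.

Suppose first that $n=8$, $p=s_8$ and $d=18$. There are $16$ roots $\delta'$ with support $K$. Each has $[\alpha_7]\delta'=1$, so $g\delta'$ contains $p$. It cannot lie in $\Phi_I$, since its support would then have type $E_7$. So Lemma~\ref{lem:coset} gives $16$ blue roots outside $\Phi_K$, contradicting Lemma~\ref{lem:degree}.

Otherwise $\hgt\beta\le15$. A root with coefficient at least $2$ at $s_1$ or $s_n$ has height at least $17$. So $l=s_2$ and $p\in\{s_1,s_n\}$. Moreover $\beta\geq\beta_0$, where
\[
\beta_0=s_2s_4s_3s_5s_4\,\gamma(S)=(1,2,2,3,2,1,\dots,1)
\]
has height $n+5$. By Lemma~\ref{lem:degree}, either $n=7$ and $\beta=\beta_0$, or $n=8$ and $\beta-\beta_0$ is one of $0$, $\alpha_6$, $\alpha_5+\alpha_6$, $\alpha_6+\alpha_7$. Hence
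\[
g=w_3\cdot s_2s_4s_3s_5s_4\cdot w_{\gamma(S)}p,
\]
where $w_3=e$ if $n=7$ and $w_3\in\langle s_5,s_6,s_7\rangle$ if $n=8$.

By \eqref{eq:path}, $w_{\gamma(S)}p\,\delta=\gamma(S\setminus\{s_2\})$. This root is fixed by $s_3,s_4,s_5$ and sent by $s_2$ to $\gamma(S)$, which $w_3$ fixes. So $g\delta=\gamma(S)$, and Lemma~\ref{lem:coset} shows that $\gamma(S)$ is blue.

Finally consider the roots $\gamma(H)$, for all tubes $H$ containing $p$. No two of them sum to a root, because a root with coefficient $2$ at a leaf has coefficient at least $3$ at the neighbor. If one of them is a sum of two positive roots, then one summand is again of this form. So they form a set $I_R(g')$. Its only simple root is $\alpha_p$, so $g'\in W^K$. Counting tubes gives $\ell(g')=n+2$ if $p=s_n$, and $\ell(g')=2n-4$ if $p=s_1$. In both cases $\ell(g')<n+5\le\ell(g)$. Since $\gamma(S)\in I_R(g')$ is blue, this contradicts \eqref{eq:short}.
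\end{proof}

\subsection{Types $B$ and $F_4$}

\begin{lem}\label{lem:B}
The group $W$ is not of type $B_n$.
\end{lem}

\begin{proof}
Use the simple roots $\alpha_0=\ee_1$ and $\alpha_i=\ee_{i+1}-\ee_i$ for $1\le i<n$. The roots of full support are $\ee_n$ and $\ee_n+\ee_j$.

If $p=s_0$, then $\ee_j$ is red for $j<n$. As $p$ is not a pivot, $\ee_n$ is blue, and hence so is each $\ee_n-\ee_j$. Thus $s_{n-1}$ is also a near pivot. After inverting the splitting if necessary, we may therefore assume that $p=s_k$ with $k\geq1$.

The vector $\nu=g(\ee_{k+1}+\dots+\ee_n)$ has $n-k$ nonzero coordinates, each $\pm1$. It pairs nonnegatively with all red roots, since $I_L(g)$ is blue. So for $i\le k<j$ we have $\nu_j\geq\nu_i$, and $\nu_j\geq|\nu_i|$ if $j<n$. As $g\neq e$, some $\nu_i$ with $i\le k$ is nonzero. Then $\nu_j=1$ for $k<j<n$, which forces $\nu_n=0$ and $\nu_i=-1$. Since $g\in W^K$, it follows that $g\ee_k=\ee_n$, and that $g$ sends $\ee_{k+1},\dots,\ee_n$ to $-\ee_i,\ee_{k+1},\dots,\ee_{n-1}$ in order.

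If $k\le n-2$, then $\delta=\ee_n-\ee_{k+1}$ is supported on a whole component of $K$. But $g\delta=\ee_{n-1}+\ee_i$ is red and has greater height, contradicting Lemma~\ref{lem:coset}.

If $k=n-1$, the lemma shows that $g\ee_{n-1}=\ee_n$ is blue. Each $\ee_n-\ee_j$ is red, so each $\ee_j$ is blue. Then $s_0$ is a pivot of $S$, a contradiction.
\end{proof}

\begin{lem}\label{lem:F4}
If $W$ has type $F_4$, then the splitting is exceptional.
\end{lem}

\begin{proof}
Using the flip, assume $p\in\{s_1,s_2\}$. We have $4\le\ell(g)\le d\le6$.

Suppose $p=s_2$, and write $w=s_1w'$ with $w'\in\langle s_3,s_4\rangle$. If $\bar g=p$, then $g\alpha_1=w'\alpha_2$ is red and not simple, contradicting Lemma~\ref{lem:coset}. Otherwise the bound $\ell(g)\le6$ forces $\bar g=s_2s_3s_2$ and $w=s_1s_4s_3$. Then $0120\in I_L(\bar g)$ and $w(0120)=1100$, contradicting \eqref{eq:full}.

So $p=s_1$. Recording reduced words by their indices, the nonidentity elements of $W^K$ of length at most $6$ are
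\[
1,\quad 21,\quad 321,\quad 2321,\quad 4321,\quad 12321,\quad 24321,\quad 124321,\quad 324321.
\]
As $g$ has full support and does not have $s_1$ as a left descent, there are three possibilities:
\[
\begin{array}{c|cccc}
g&g\alpha_2&g\alpha_3&g\alpha_4&\beta\\\hline
c&1000&0111&0010&1122\\
s_2c&1100&0011&0110&1222\\
s_3s_2c&1120&0001&0110&1242
\end{array}
\]
We claim that
\begin{equation}\label{eq:four}
1121,\ 1122,\ 1232,\ 1242\text{ are blue.}
\end{equation}
If $g=c$, these roots are $\beta$ and the images of $0111,0121,0122$, so Lemma~\ref{lem:coset} gives \eqref{eq:four}.

Suppose $g\neq c$. Then $g\alpha_2$ is red and not simple, so $s_2$ is not a pivot of $K$. If $s_4$ is a pivot of $K$, then $g\alpha_4=0110$ is blue. In that case the pivot of $\{s_2,s_3\}$ is blue, and so it too is a pivot of $K$. Either way, $s_3$ is a pivot of $K$. If $g=s_2c$, then $g(0110)=1111$ is blue, contradicting \eqref{eq:short} because $1111\in I_R(c)$. If $g=s_3s_2c$, the roots in \eqref{eq:four} are $\beta$ and the images of $0110,0120,0121$. This proves \eqref{eq:four}.

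Now $1121=1120+0001=1110+0011=1000+0121$, and the first summands are red. So $0001$, $0011$ and $0121$ are blue, which means that $s_4$ is a blue near pivot. We may therefore apply \eqref{eq:four} to the flip of the inverse splitting. This shows that $1222,1111,2342,1221$ are red.

By Lemma~\ref{lem:degree}, the number of blue roots of full support is even. So the remaining two, $1231$ and $1342$, have the same color. Replacing the splitting by the flip of its inverse if necessary, we may take them to be red. The identities
\[
1121=1111+0010,\qquad1222=1122+0100,\qquad1231=1121+0110
\]
show that $\{s_3\}$ is blue and that $\{s_2\}$ and $\{s_2,s_3\}$ are red. Every color is now determined, and the blue roots form $I_L(cv)$.

Thus $V\subseteq Y\subseteq Y_*$, where $V=[e,v]_R$. The set $V$ has $12$ elements, all of length at most $6$, and seven of them have length at most $3$. As $Y(z)$ is palindromic of degree $10$, the set $Y$ has seven elements of length at least $7$. So $19\le|Y|\le24$. Since $|Y|$ divides $1152$, we get $Y=Y_*$, and hence $X=X_*$.
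\end{proof}

\subsection{Finishing the proofs}\label{sub:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Induct on the rank, the case of rank one being trivial. No proper tube has type $F_4$, so by induction every proper tube has a pivot. If $S$ also has a pivot, the splitting is separable and (1) holds. Otherwise the discussion of $G_2$ and Lemmas~\ref{lem:near}, \ref{lem:ADE}, \ref{lem:B} and~\ref{lem:F4} give (2). The two cases exclude each other by Proposition~\ref{prop:exc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $(X_i,Y_i)$ be the restrictions of $(X,Y)$ to the irreducible factors $W_i$, with longest elements $x_i,y_i$. Let $(X^\circ,Y^\circ)$ be their product, which is a splitting with the same coloring. By Theorem~\ref{thm:main}, each $i$ satisfies $Y_i=[e,y_i]_R$ or $X_i=[e,x_i]_L$. Write $W=W'\times W''$, where $W'$ is the product of the factors satisfying the first condition.

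Record lengths in $W_i$ by a separate variable $z_i$. The generating function of $Y\cap W'$ divides the product of the corresponding $W_i(z_i)$, so it is a product of polynomials in one variable each. Setting all variables but one to zero identifies these as the $Y_i(z_i)$. Hence $|Y\cap W'|=|Y^\circ\cap W'|$. Since $Y\cap W'\subseteq[e,y]_R\cap W'=Y^\circ\cap W'$, the two splittings agree on $W'$. By the same argument for $X$, they agree on $W''$.

Suppose they differ, and let $w=w'w''$ be a shortest element at which they do. Membership in $X\cup Y$ is determined by shorter elements, so $w$ lies in $X\cap Y^\circ$ or in $Y\cap X^\circ$. In the first case $w''\in Y^\circ$, and also $w''\in[e,x]_L\cap W''\subseteq X^\circ$. So $w''=e$. In the second case $w'=e$ similarly. Either way $w$ lies in a subgroup on which the splittings agree, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BW}]
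The first statement follows from the two theorems and \cite[Thm.~3]{GG2}. A splitting has $X=W/Y$ exactly when $X=[e,x]_L$. Among the exceptional splittings, this holds just for $(Y_*^{-1},X_*^{-1})$ and its flip.
\end{proof}

\begin{remark}
We have not treated non-crystallographic groups, and these have further exceptions. For example, $\{e,s,ts,sts\}$ and $\{e,t,tsts,tstst\}$ form a splitting of the dihedral group $I_2(8)$.
\end{remark}

\section{The hull inequality}\label{sec:hull}

\begin{proof}[Proof of Proposition~\ref{prop:hull}]
Identify the group with the set of alcoves in $\mathbb R^4/\mathbb R(1,1,1,1)$. For $i<j$, let $k_{ij}(A)$ be the value of $\lfloor x_i-x_j\rfloor$ on the alcove $A$. By the description of convex hulls through inversion sets \cite[\S2]{hull}, $A\in\Conv(A',A'')$ exactly when each $k_{ij}(A)$ lies weakly between $k_{ij}(A')$ and $k_{ij}(A'')$.

For $\lambda\in\mathbb Z^4$, let $A_\lambda$ be the translate of the fundamental alcove by $\lambda$, so that $k_{ij}(A_\lambda)=\lambda_i-\lambda_j$. Prescribing $k_{ij}$ on the three edges of a spanning tree of $\{1,2,3,4\}$ cuts out a fundamental domain for these translations, which consists of $6$ alcoves.

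Take $\lambda=2M(1,1,0,0)$ and $\mu=M(1,0,1,0)$. On $\Conv(A_\lambda,A_0)$ we have $k_{12}=k_{34}=0$ and $0\le k_{23}\le2M$. On $\Conv(A_0,A_\mu)$ we have $k_{13}=k_{24}=0$ and $0\le k_{12}\le M$. So these hulls have at most $6(2M+1)$ and $6(M+1)$ elements.

On the other hand, $\lambda-\mu=M(1,2,-1,0)$. So $A_{\mu+\kappa}\in\Conv(A_\lambda,A_\mu)$ whenever $\kappa_2-\kappa_1$, $\kappa_1-\kappa_4$ and $\kappa_4-\kappa_3$ all lie in $\{0,\dots,M\}$. This gives $(M+1)^3$ alcoves, which exceeds $36(2M+1)(M+1)$ for $M\geq71$.
\end{proof}

\end{document}
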